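# Short proofs of the Gabe–Miller theorems on traces on the Pedersen ideal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gabe and Miller proved that the dual of the space of self-adjoint traces of a C\*-algebra is a topological quotient of the self-adjoint part of its Pedersen ideal, with norm control on lifts. They deduced a Kadison duality, and they computed the trace space for principal twisted étale groupoids. We give short proofs of all three theorems at full strength. One inequality replaces the Jordan decomposition theorem, and one limit replaces their trace extension theorem. We also answer their Trace Question negatively.

## 1. Statements

The Pedersen ideal $\operatorname{Ped}(A)$ of a C\*-algebra $A$ has the following basic properties [P, §5.6]. Our theorems need no others.

> **(P)** $\operatorname{Ped}(A)$ is the smallest dense two-sided ideal of $A$. It is self-adjoint, and it contains every $a\in A_+$ such that $ea=a$ for some $e\in A_+$.

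As in [GM], give $\operatorname{Ped}(A)$ the locally convex topology in which a seminorm is continuous exactly when it is bounded on every C\*-subalgebra $D\subseteq\operatorname{Ped}(A)$. The uniform boundedness principle, applied in each $D$, gives:

> **(UB)** If $\Phi$ is a pointwise bounded set of continuous functionals on $\operatorname{Ped}(A)$, then $\sup_{\phi\in\Phi}|\phi|$ is a continuous seminorm.

Let $T=T_{\mathbb R}(A)$ be the space of continuous self-adjoint traces on $\operatorname{Ped}(A)$, with the weak\* topology. Let $T_+$ be its cone of positive traces, and $T_{\le1}$ the set of positive traces of norm at most $1$. The continuous dual $T^*$ is ordered by positivity on $T_+$. It carries the compact-open topology, given by the seminorms $\|f\|_K=\sup_K|f|$ for compact $K\subseteq T$. Put $P=\operatorname{Ped}(A)_{\rm sa}$ and
$$q\colon P\to T^*,\qquad q(a)=\hat a,\qquad \hat a(\tau)=\tau(a).$$

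The main theorem is the following.

**Theorem 1** ([GM, Theorem C]). *The map $q$ is a quotient map, that is, a continuous open surjection. For every $f\in T^*$ and $\varepsilon>0$ there is $a\in P$ with*
$$\hat a=f,\qquad \|a\|\le\sup_{\tau\in T_{\le1}}|f(\tau)|+\varepsilon .$$

**Theorem 2** ([GM, Theorem D]). *Evaluation is an isomorphism of ordered topological vector spaces from $T$ onto the continuous dual of $T^*$ with its weak\* topology. Transposition is a bijection between continuous (positive) linear maps $T_{\mathbb R}(B)\to T_{\mathbb R}(A)$ and continuous (positive) linear maps $T_{\mathbb R}(A)^*\to T_{\mathbb R}(B)^*$.*

Now let $G$ be a Hausdorff étale groupoid with locally compact unit space $X$. Let $\mathcal L$ be a Fell line bundle over $G$, and $\Gamma$ its convolution algebra of compactly supported continuous sections.

A real Radon measure $\mu$ on $X$ is a self-adjoint functional on $C_c(X)$ that is bounded on the functions supported in each fixed compact set. It is *invariant* if
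$$\mu\big(F\circ (r|_U)^{-1}\big)=\mu\big(F\circ (s|_U)^{-1}\big)$$
for every open bisection $U$ and every $F\in C_c(U)$. Measures carry the weak\* topology from $C_c(X)$.

**Theorem 3** ([GM, Theorem E and Corollary 7.9]). *Let $A$ be the completion of $\Gamma$ in the reduced norm or any larger C\*-norm. For each invariant real Radon measure $\mu$ there is a unique $\tau_\mu\in T_{\mathbb R}(A)$ with $\tau_\mu(a)=\mu(a|_X)$ for $a\in\Gamma$. The map $\mu\mapsto\tau_\mu$ is an isomorphism of ordered topological vector spaces onto its image. If $G$ is principal, the image is all of $T_{\mathbb R}(A)$.*

A principal groupoid with Hausdorff unit space is automatically Hausdorff, since $(r,s)\colon G\to X\times X$ is a continuous injection.

## 2. Previous work and what is new

Theorems 1–3 are due to Gabe and Miller, and theirs are the only proofs I know at this strength. Their later paper [GM2] quotes Theorem 1. For positive traces, Miller and Scarparo [MS] extend Theorem 3 to essentially free groupoids, taking the existence and uniqueness of $\tau_\mu$ from [GM]. Kwaśniewski, Meyer and Prasad [KMP] give a bijection between positive invariant measures and the lower semicontinuous traces that factor through the canonical expectation.

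**Theorems 1 and 2.** The proof of Theorem 1 in [GM, 4.2–4.5] passes through a four-way characterisation of relatively compact sets, the quotient theorem, and a corollary on quotient seminorms. Its passage to positive traces rests on the existence and uniqueness of Jordan decompositions of functionals [GM, Proposition 3.1].

We remove the Jordan decomposition theorem, which is the one substantial C\*-algebraic input. The elementary inequality (1) replaces it. The single formula (3) then gives both openness and the norm bound. We keep the uniform boundedness and Hahn–Banach arguments of [GM]. The idea of applying Hahn–Banach modulo commutators goes back to Cuntz and Pedersen [CP]. Theorem 2 is a formal consequence, as in [GM].

**Theorem 3.** The proof in [GM] uses a general extension theorem [GM, 5.1–5.3]. That theorem needs Pedersen's noncommutative Riesz decomposition, a lemma of Kirchberg and Rørdam, and a factorisation through module maps. A further lemma [GM, 7.8] then identifies the topology.

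We use none of these. We define $\tau_\mu$ as a limit of bounded functionals, so there is no choice of decomposition to check. Computing the limit also gives the trace property and the topology.

**The Trace Question.** Question A of [GM] asks whether every continuous affine function on $T_+$ that vanishes at $0$ has the form $\hat a$ with $a\in P$. The answer is yes if $A$ is commutative or $T_+$ has a compact base, among other cases [GM, Corollary 6.5]. Section 6 gives a separable AF counterexample, which is new to my knowledge.

No result of [GM] is used below.

## 3. Proof of Theorem 1

**Lemma.** *For every bounded self-adjoint trace $\tau$ on $A$ there is a positive trace $\sigma$ on $A$ with $\pm\tau\le\sigma$ and $\|\sigma\|\le\|\tau\|$.*

*Proof.* Since $\operatorname{Re}\tau(x)=\tau(\operatorname{Re}x)$, there are self-adjoint contractions $u_n\in A$ with $\tau(u_n)\to\|\tau\|$. Let $\sigma$ be a weak\* cluster point of the functionals $\tau(\,\cdot\,u_n)$. (This choice imitates Sakai's polar decomposition of functionals.) Then $\|\sigma\|\le\|\tau\|$.

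Let $x\in A$ be a contraction, and let $u$ be a self-adjoint contraction in the unitisation of $A$. The element
$$(1-x^*x)^{1/2}u_n(1-x^*x)^{1/2}+x^*ux\in A$$
lies between $-1$ and $1$. Applying $\tau$ gives
$$\tau(u_n)-\tau(x^*xu_n)+\tau(xx^*u)\le\|\tau\|.$$
In the limit along a subnet,
$$\tau(xx^*u)\le\sigma(x^*x).\tag{1}$$

Taking $u=\pm1$ gives $\pm\tau\le\sigma$, so $\sigma$ is positive. Taking $u=u_n$ and passing to the limit gives $\sigma(xx^*)\le\sigma(x^*x)$. Equality follows by symmetry, so $\sigma$ is a trace. ∎

Thus $\tau$ is the difference of the positive traces $(\sigma\pm\tau)/2$. Their norms add up to $\|\sigma\|$, as one sees by evaluating on an approximate unit. Hence
$$|\tau(a)|\le\|\tau\|\sup_{T_{\le1}}|\hat a|\qquad(a\in P).\tag{2}$$

Let $N\subseteq P$ be the real span of the elements $i(ab-ba)$ with $a,b\in P$. Restriction and complexification identify $T$ with the continuous real functionals on $P$ that vanish on $N$. In particular $q(N)=0$.

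**$q$ is onto.** If $f\in T^*$, weak\* continuity gives $a_1,\dots,a_n\in P$ with $\bigcap_j\ker\hat a_j\subseteq\ker f$. So $f$ is a linear combination of the $\hat a_j$.

**$q$ is continuous.** A compact set $K\subseteq T$ is pointwise bounded, so $a\mapsto\|\hat a\|_K$ is continuous by (UB).

**$q$ is open.** For a continuous seminorm $\rho$, put
$$K_\rho=\{\tau\in T:|\tau|\le\rho\text{ on }P\}.$$
Any functional dominated by $\rho$ is continuous. So $K_\rho$ is closed in $\prod_{a\in P}[-\rho(a),\rho(a)]$, and hence compact. Its members are exactly the real functionals dominated by the seminorm $a\mapsto\inf_{c\in N}\rho(a+c)$. By Hahn–Banach,
$$\inf_{c\in N}\rho(a+c)=\|\hat a\|_{K_\rho}\qquad(a\in P).\tag{3}$$
Therefore $q$ maps $\{a:\rho(a)<1\}$ onto the open set $\{f:\|f\|_{K_\rho}<1\}$.

**The norm bound.** Write $f=\hat a$ and take $\rho=\|\cdot\|$. By density, each $\tau\in K_\rho$ extends to a self-adjoint trace on $A$ of norm at most $1$. So (3) and (2) give
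$$\inf_{c\in N}\|a+c\|\le\sup_{T_{\le1}}|f|.$$
Every $a+c$ with $c\in N$ represents $f$. ∎

**Remark.** The Lemma also yields Pedersen's theorem that $T$ is a vector lattice, reproved in [GM, §3]. Given $\tau\in T$, apply the Lemma on a hereditary C\*-subalgebra $D\subseteq\operatorname{Ped}(A)$ to obtain $\sigma_D$. Then
$$\sigma_D(b)=\sup\{\tau(c):-b\le c\le b\}\qquad(b\in D_+).$$
For "$\le$", take $c=b^{1/2}u_nb^{1/2}$. For "$\ge$", note that any $\psi\ge\pm\tau$ satisfies $\tau(c)=\tau(\frac{b+c}2)-\tau(\frac{b-c}2)\le\psi(b)$. The supremum does not depend on $D$, and every finite subset of $\operatorname{Ped}(A)$ lies in such a $D$ [P, 5.6.2]. So the $\sigma_D$ glue to a trace that is the least upper bound of $\pm\tau$.

## 4. Proof of Theorem 2

Evaluation $\mathrm{ev}_\tau$ is continuous on $T^*$ because $\{\tau\}$ is compact. Conversely, let $h$ be a continuous functional on $T^*$. Then $\tau=h\circ q$ is continuous and vanishes on $N$, so $\tau\in T$. Since $q$ is onto, $h=\mathrm{ev}_\tau$.

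The identity $\mathrm{ev}_\tau(\hat a)=\tau(a)$ now shows that $\tau\mapsto\mathrm{ev}_\tau$ is a bijection identifying the two weak\* topologies. If $\tau\ge0$, then $\mathrm{ev}_\tau\ge0$ by the definition of the order on $T^*$. The converse holds because $\hat a\ge0$ whenever $a\ge0$.

Thus each of $T$ and $T^*$ is the ordered dual of the other. Continuous (positive) linear maps $\gamma\colon T_{\mathbb R}(B)\to T_{\mathbb R}(A)$ and $\eta\colon T_{\mathbb R}(A)^*\to T_{\mathbb R}(B)^*$ therefore have (positive) transposes. These are continuous, because
$$\|\gamma^tf\|_K=\|f\|_{\gamma(K)},\qquad(\eta^t\tau)(a)=\eta(\hat a)(\tau).$$
Transposing twice returns the original map. ∎

## 5. Proof of Theorem 3

Write $C=C_c(X)$. We use the following basic facts about groupoid algebras (see, for example, [MS, §2]).

- The bundle $\mathcal L$ is locally trivial.
- The subalgebra $C$ contains an approximate unit $(e_i)$ of positive contractions for $A$.
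- The map $a\mapsto a|_X$ on $\Gamma$ extends to a conditional expectation $E\colon A\to C_0(X)$.

For $e\in C_+$, the C\*-algebra $D_e=\{a\in A:ea=a=ae\}$ lies in $\operatorname{Ped}(A)$ by (P). Every finite subset of $\Gamma$ lies in some $D_e$, so $\Gamma\subseteq\operatorname{Ped}(A)$. Moreover,
$$\operatorname{Ped}(A)=\operatorname{span}\{xhy:x,y\in A,\ h\in C\},\tag{4}$$
since the right side is a dense ideal contained in $\operatorname{Ped}(A)$.

Steps 1 and 4 below are the standard bisection computations, also used in [GM]. Steps 2 and 3 replace the extension theorem.

**Step 1. A real Radon measure $\mu$ is invariant if and only if $\mu\circ E$ is tracial on $\Gamma$.**

Let $u,v\in\Gamma$, with $u$ supported in an open bisection $U$. As the fibres are one-dimensional, $u(\gamma)v(\gamma^{-1})$ and $v(\gamma^{-1})u(\gamma)$ are the same scalar $F(\gamma)$. Then $F\in C_c(U)$ and
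$$E(uv)=F\circ(r|_U)^{-1},\qquad E(vu)=F\circ(s|_U)^{-1}.$$
By partitions of unity, such sections $u$ span $\Gamma$ as $U$ varies. For fixed $U$, such functions $F$ span $C_c(U)$: any $F\ge0$ supported where $\mathcal L$ has a continuous section $w$ of norm one arises from $u=\sqrt F\,w$ and $v=u^*$. This proves both implications.

**Step 2. Construction of $\tau_\mu$.**

Let $\mu$ be invariant. For $g\in C$, the functional $a\mapsto\mu(gE(a))$ is bounded on $A$. Also,
$$\mu\big(gE(xhy)\big)=\mu\big(hE(ygx)\big)\qquad(g,h\in C,\ x,y\in A).\tag{5}$$
For $x,y\in\Gamma$ this is Step 1 applied to $gx$ and $hy$. The general case follows because both sides are norm continuous in $x$ and $y$.

Put $\phi_i(a)=\mu(e_iE(a))$. By (5), $\phi_i(xhy)=\mu(hE(ye_ix))$, which is a bounded and convergent net. By (4), $\tau_\mu=\lim_i\phi_i$ exists pointwise on $\operatorname{Ped}(A)$, and
$$\tau_\mu(xhy)=\mu\big(hE(yx)\big).\tag{6}$$
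The required properties can now be read off.

- The functional $\tau_\mu$ is continuous by (UB).
- Like each $\phi_i$, it is self-adjoint, and it is positive if $\mu$ is.
- It is tracial, since (6) gives $\tau_\mu(zxhy)=\tau_\mu(xhyz)$ for $z\in A$.
- If $a\in\Gamma\cap D_e$, then $\tau_\mu(a)=\tau_\mu(aee)=\mu(eE(ea))=\mu(E(a))$.
- The linear map $\mu\mapsto\tau_\mu$ is weak\* continuous by (4) and (6), since $hE(yx)\in C$.

Restriction to $C$ is a continuous positive left inverse of $\mu\mapsto\tau_\mu$. So this map is an isomorphism of ordered topological vector spaces onto its image.

**Step 3. Uniqueness.**

Suppose $\tau\in T$ vanishes on $\Gamma$. Given $h\in C$, choose $g\in C$ with $gh=h$. Since $hAg$ lies in some $D_e$, the functional $z\mapsto\tau(hzg)$ is bounded on $A$. It vanishes on $\Gamma$, and hence on $A$. Thus
$$\tau(xhy)=\tau(xg\cdot hy)=\tau(hyxg)=0,$$
and $\tau=0$ by (4).

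**Step 4. Surjectivity for principal $G$.**

Let $\tau\in T$. Then $\mu=\tau|_C$ is a real Radon measure, because $\tau$ is bounded on each $D_e$.

By principality, $G$ is covered by $X$ and the open bisections $U$ with $r(U)\cap s(U)=\emptyset$. If $u\in\Gamma$ is supported in such a $U$, choose $h\in C_c(s(U))$ with $uh=u$. Then $hu=0$, so $\tau(u)=0=\mu(E(u))$. By partitions of unity, $\tau=\mu\circ E$ on $\Gamma$. Step 1 shows that $\mu$ is invariant, and Step 3 gives $\tau=\tau_\mu$. ∎

## 6. The Trace Question has a negative answer

This section is independent of the proofs above. It shows that $T$ cannot be replaced by $T_+$ in Theorem 1.

**Theorem 4.** *There are a separable AF algebra $A$ and a continuous affine function $f\colon T_+\to[0,\infty)$ with $f(0)=0$ that is not of the form $\tau\mapsto\tau(a)$ for any $a\in\operatorname{Ped}(A)$.*

*Proof.* For $n,k\ge1$, let $M_{n,k}$ be a copy of $M_k(\mathbb C)$, with unit $1_{n,k}$ and rank-one projection $p_{n,k}=e_{11}$. In the bounded product $\prod_{n,k}M_{n,k}$, put $p=(p_{n,k})_{n,k}$. Let $z_n$ be the central projection that is $1$ in the coordinates $(n,k)$, $k\ge1$, and $0$ elsewhere.

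Let $A$ be the closed span of $p$ and all the $z_n$, $pz_n$ and $M_{n,k}$. Restricting to $n,k\le m$ gives an increasing sequence of finite-dimensional \*-subalgebras with dense union. So $A$ is a separable AF algebra. Let $\operatorname{Tr}_{n,k}\in T_+$ be the unnormalised trace of the $(n,k)$ coordinate.

*Claim. If $a\in\operatorname{Ped}(A)$, then $\lim_k\operatorname{Tr}_{n,k}(a)$ exists for all large $n$.*

For every $x\in A$ and every $n$, the matrix entries $(x_{n,k})_{11}$ converge as $k\to\infty$. Indeed, this holds for the spanning elements and passes to their closed span. The algebraic ideal generated by $p$ and the $z_n$ is dense, so it contains $\operatorname{Ped}(A)$. Hence
$$a=\sum_{j=1}^{l}x_jpy_j+\sum_{n=1}^{m}z_nw_n$$
for some $x_j,y_j,w_n\in A$. For $n>m$ we get $\operatorname{Tr}_{n,k}(a)=\sum_j((y_jx_j)_{n,k})_{11}$, which converges as $k\to\infty$. This proves the claim.

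By (P), the projections $p$ and $z_n$ lie in $\operatorname{Ped}(A)$. Consider the norm-convergent sums
$$b_n=\sum_{k\text{ even}}\tfrac1k\,1_{n,k}\ \in\ z_nA\subseteq\operatorname{Ped}(A).$$
Each $\tau\in T_+$ is bounded on the C\*-algebra $z_nA$ and satisfies $\tau(1_{n,k})=k\,\tau(p_{n,k})$. Therefore
$$0\le\tau(b_n)=\sum_{k\text{ even}}\tau(p_{n,k})\le\tau(p).$$
So the series
$$f(\tau)=\sum_{n\ge1}2^{-n}\tau(b_n)$$
converges uniformly on each of the open sets $\{\tau\in T_+:\tau(p)<R\}$, and these sets cover $T_+$. Thus $f$ is continuous and affine, and $f(0)=0$.

Finally, $f(\operatorname{Tr}_{n,k})$ equals $2^{-n}$ for even $k$ and $0$ for odd $k$. For no $n$ does this converge as $k\to\infty$. By the claim, no element of $\operatorname{Ped}(A)$ represents $f$. ∎

## References

[CP] J. Cuntz and G. K. Pedersen, *Equivalence and traces on C\*-algebras*, J. Funct. Anal. 33 (1979), 135–164.

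[GM] J. Gabe and A. Miller, *Self-adjoint traces on the Pedersen ideal of C\*-algebras*, Publ. Mat. 70 (2026), 277–301; arXiv:2409.03587.

[GM2] J. Gabe and A. Miller, *$\mathrm K_1^\Delta$ for C\*-algebras*, arXiv:2610.06187.

[KMP] B. K. Kwaśniewski, R. Meyer and A. Prasad, *Type semigroups for twisted groupoids and a dichotomy for groupoid C\*-algebras*, arXiv:2502.17190.

[MS] A. Miller and E. Scarparo, *Invariant measures and traces on groupoid C\*-algebras*, arXiv:2603.04020.

[P] G. K. Pedersen, *C\*-algebras and their automorphism groups*, Academic Press, 1979.
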